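\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage[lined, algoruled, linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On Divergent Spanning Trees of Highly Connected Flow Graphs: Low-High Orders in Many Dimensions and Their Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A flow graph $G=(V,E,s)$ is $k$-connected if every vertex other than $s$ and its successors is reached from $s$ by $k$ internally disjoint paths. Spanning trees rooted at $s$ are divergent if their paths to any vertex are internally disjoint. For $k=2$, a low-high order supplies two such trees. Frank conjectured that $k$ trees exist for every $k$, and Huck refuted this for each $k\ge 3$. These results leave the guaranteed number of trees anywhere between $2$ and $k-1$. In this paper we narrow the gap from both sides. We first show that every $k$-connected flow graph with $n$ vertices has $\Omega\big(k^2/(n\log(2n/k))\big)$ divergent spanning trees. For $k=\Omega(n)$ this is $\Omega(k)$, which is optimal. The proof extends low-high orders to many dimensions, with coordinates in a non-commutative ordered group. We then show that Frank's conjecture is not even asymptotically true: there are strongly $k$-connected digraphs on $4k+1$ vertices with at most $15k/16$ divergent spanning trees at a given root. Finally, we prove that it is NP-complete to decide whether a $k$-connected flow graph has $k$ divergent spanning trees.
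\end{abstract}

\section{Introduction}

Let $G=(V,E,s)$ be a \emph{flow graph}, that is, a digraph together with a start vertex $s$. We call $G$ \emph{$k$-connected} if, for every vertex $v\ne s$ with $(s,v)\notin E$, there are $k$ paths from $s$ to $v$ that pairwise meet only in $s$ and $v$. Spanning trees $T_1,\dots,T_t$ of $G$, rooted at $s$, are \emph{divergent} if for every $v$ their paths from $s$ to $v$ pairwise meet only in $s$ and $v$. Such trees, also known as \emph{independent branchings}, store $t$ disjoint routes to every vertex in $t$ parent pointers per vertex.

The case of two trees is well understood. Whitty~\cite{Whitty} proved that every $2$-connected flow graph has a divergent pair, and Plehn~\cite{Plehn} and Cheriyan and Reif~\cite{CR} derived this from a directed version of $st$-numberings. Georgiadis and Tarjan~\cite{GT} extended these numberings to \emph{low-high orders} of arbitrary flow graphs, and computed them in linear time. In a $2$-connected flow graph, a low-high order lists the vertices so that each one, other than $s$ and its successors, is entered by an edge from an earlier vertex and by an edge from a later vertex. Georgiadis, Karanasiou, Konstantinos and Laura~\cite{GKKL} maintained low-high orders under edge insertions, and used them for disjoint path queries, fault-tolerant reachability and sparse $2$-connected subgraphs. These applications involve two paths or one failure. To go further one needs more trees.

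For edge-disjoint paths, the branching theorem of Edmonds~\cite{Edmonds} provides as many trees as the connectivity allows. Frank conjectured the same for vertex-disjoint paths, but Huck~\cite{Huck95} found, for every $k\ge3$, a $k$-connected digraph without $k$ divergent spanning trees. The conjecture does hold for acyclic digraphs~\cite{Huck99}. For general digraphs we know of no earlier lower bound beyond the two trees of Whitty, and of no upper bound below the $k-1$ of Huck.

More is known for undirected graphs, where the corresponding statement was conjectured by Zehavi and Itai~\cite{ZI} and holds for $k\le4$~\cite{CLY}. Censor-Hillel et al.~\cite{CGGHK} obtain $\Omega(k/\log^2n)$ trees from disjoint connected dominating sets. Dragani\'c et al.~\cite{DFKPY} obtain $(1-o(1))k$ trees in pseudorandom graphs, and single out graphs of linear connectivity as a case to be understood next. Dominating sets alone cannot give $\Omega(k)$ trees in that case, since a dense random graph has only $O(n/\log n)$ disjoint dominating sets.

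In this paper we consider how many divergent spanning trees are guaranteed by connectivity in digraphs. We prove the following results.
\begin{itemize}
\item Every $k$-connected flow graph with $n$ vertices has $\Omega\big(k^2/(n\log(2n/k))\big)$ divergent spanning trees (Theorem~\ref{theorem:lower}). So connectivity $k=\Omega(n)$ guarantees $\Theta(k)$ trees, and connectivity $n^{1/2+\varepsilon}$ guarantees polynomially many.
\item For every multiple $k$ of $4$, there is a $k$-connected flow graph with $4k+1$ vertices and at most $15k/16$ divergent spanning trees (Theorem~\ref{theorem:upper}). Hence Frank's conjecture cannot be repaired by asking for $k-o(k)$ trees, and a constant factor must be lost in the first result.
\item It is NP-complete to decide, given $k$ and a $k$-connected flow graph, whether it has $k$ divergent spanning trees (Theorem~\ref{theorem:hard}). So, unless $\mathrm{NP}=\mathrm{coNP}$, the graphs that satisfy Frank's conjecture have no good characterization.
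\end{itemize}
The last two results also hold for strongly $k$-connected digraphs.

Our main tool is a $t$-dimensional low-high order, which certifies $t$ divergent spanning trees. Its key property is that two such orders can be joined, and their dimensions add up, whenever every vertex of either part has enough predecessors in the other part. It does not matter \emph{which} predecessors these are, and this is how we avoid the logarithmic cost of dominating sets. The construction makes each part infinitesimally small when seen from the other one. For this reason we take coordinates in a non-commutative ordered group.

Our lower bound exceeds two only when $k=\Omega(\sqrt{n\log n})$. We do not settle whether some constant connectivity guarantees three divergent spanning trees in every flow graph. The lower bound is an existence result, and we claim no running time for it.

\section{Preliminaries}
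\label{sec:prelim}

Digraphs are finite and have no loops or parallel edges. If $(u,v)\in E$, then $u$ is a \emph{predecessor} of $v$. We call the successors of $s$ \emph{anchors}, and we let $U$ be the set of vertices other than $s$ and the anchors. In a $k$-connected flow graph, every vertex of $U$ has at least $k$ predecessors. For a tree $T$ rooted at $s$, $T[s,v]$ denotes its path from $s$ to $v$. A set $C\subseteq V\setminus s$ is \emph{rooted} if all its vertices are reachable from $s$ in the subgraph induced by $C\cup\{s\}$.

As in~\cite{GT}, several divergent trees may contain the same edge leaving $s$. Frank's conjecture is usually stated with $k$ distinct disjoint paths to the anchors as well, and with no shared edges. Our lower bound carries over to that version: subdivide the edges leaving $s$, which at most doubles $n$. Our negative results carry over too; see Section~\ref{sec:strong}.

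An \emph{ordered group} is a group $\Gamma$, written multiplicatively, with a total order such that $g<h$ implies $agb<ahb$ for all $a,b\in\Gamma$. In particular, $g<h$ and $g'<h'$ imply $gg'<hh'$. The integers under addition are an ordered group. So is the direct product of two ordered groups, with the lexicographic order.

We use one probabilistic estimate~\cite[Theorems 2.1 and 2.10]{JLR}. If $X$ is hypergeometric with mean $\mu$, then for all $a\ge0$,
\begin{equation}
\label{eq:chernoff}
\Pr[X\le\mu-a]\le\exp\big(-a^2/(2\mu)\big).
\end{equation}

\section{Low-high orders in many dimensions}
\label{sec:orders}

Let $\Gamma$ be an ordered group and let $I$ be a nonempty finite set of coordinates. For points $x,y\in\Gamma^I$ and $i\in I$, we write $y\succ_i x$ if
\[
x_i^{-1}y_i>1\qquad\mbox{and}\qquad x_i^{-1}y_i>x_j^{-1}y_j\quad\mbox{for all } j\in I\setminus i.
\]
In words, when we move from $x$ to $y$, coordinate $i$ increases, and it increases more than any other coordinate. For real coordinates, these regions are essentially the sectors of tropical geometry~\cite{DS}. The relation $\succ_i$ is irreflexive. It is transitive because $x_j^{-1}z_j=(x_j^{-1}y_j)(y_j^{-1}z_j)$. Also, $y\succ_i x$ and $y\succ_j x$ cannot both hold if $i\ne j$.

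An \emph{$I$-order} of a set $X\subseteq V\setminus s$ is a map $\delta:X\to\Gamma^I$, for some ordered group $\Gamma$, such that for all $v\in X\cap U$ and $i\in I$, some predecessor $u\in X$ of $v$ satisfies $\delta(u)\succ_i\delta(v)$. A \emph{$t$-dimensional low-high order} of $G$ is an $I$-order of $V\setminus s$ with $|I|=t$. For example, if $\nu$ numbers a $2$-connected flow graph in low-high order, then $\delta(v)=(-\nu(v),\nu(v))$ is a $2$-dimensional low-high order.

\begin{lemma}
\label{lemma:trees}
A flow graph with a $t$-dimensional low-high order has $t$ divergent spanning trees.
\end{lemma}
\begin{proof}
We define a tree $T_i$ for each $i\in I$. The parent of an anchor is $s$, and the parent of $v\in U$ is a predecessor $u$ with $\delta(u)\succ_i\delta(v)$. Since $\succ_i$ is a strict partial order, no cycle is formed, so $T_i$ is a spanning tree rooted at $s$. By transitivity, every internal vertex $w$ of $T_i[s,v]$ satisfies $\delta(w)\succ_i\delta(v)$. For given $v$ and $w$, this holds for at most one $i$.
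\end{proof}

\subsection{Inserting a vertex}

In an ordinary low-high order, a new vertex can be placed between any two of its predecessors. The same is true in every dimension. For real coordinates this is duality for the assignment problem, and our proof is the Hungarian method~\cite{Kuhn}, which does not need commutativity.

\begin{lemma}
\label{lemma:insert}
Let $\delta:X\to\Gamma^I$ be a map on a finite set $X$, let $Q\subseteq X$ have $|I|$ elements, and let $v\notin X$. There are an ordered group $\Gamma'$, a map $\delta':X\cup\{v\}\to(\Gamma')^I$, and an enumeration $(u_i)_{i\in I}$ of $Q$, such that for all $i\in I$:
\begin{itemize}
\item[(a)] if $u,w\in X$ and $\delta(u)\succ_i\delta(w)$, then $\delta'(u)\succ_i\delta'(w)$;
\item[(b)] $\delta'(u_i)\succ_i\delta'(v)$.
\end{itemize}
\end{lemma}
\begin{proof}
Given $z\in\Gamma^I$, define the \emph{value} of a pair $(u,j)\in Q\times I$ to be $a(u,j)=z_j^{-1}\delta_j(u)$. Let $\mu(u)=\max_j a(u,j)$, and call $(u,j)$ \emph{tight} if $a(u,j)=\mu(u)$. We claim that, for some $z$, the tight pairs contain a perfect matching between $Q$ and $I$.

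For a matching $M$ of tight pairs, let $R\subseteq Q$ and $J\subseteq I$ be the elements reachable from the unmatched elements of $Q$ by alternating paths of tight pairs. Choose $z$ and $M$ so that $|M|$ is maximum and, subject to this, $|J|$ is maximum. Suppose, for contradiction, that $M$ is not perfect. There is no augmenting path, so every coordinate in $J$ is matched to an element of $R$. Hence $|J|<|R|$ and $J\ne I$. Every tight pair $(u,j)$ with $u\in R$ has $j\in J$, so
\[
g=\min\{\mu(u)\,a(u,j)^{-1} : u\in R,\ j\in I\setminus J\}>1 .
\]
Replace $z_j$ by $z_jg$ for all $j\in J$. This multiplies the values in these coordinates by $g^{-1}$ on the left, and leaves the other values unchanged. For $u\in R$ and $j\notin J$ we have $a(u,j)\le g^{-1}\mu(u)$, with equality for at least one pair. So the tight pairs at elements of $R$ stay tight, and some pair in $R\times(I\setminus J)$ becomes tight. An element $u\in Q\setminus R$ is matched to a coordinate outside $J$, and this pair stays tight because no value increased. Thus $M$ is still a matching of tight pairs and $J$ has grown, a contradiction. This proves the claim.

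Let $\{(u_i,i)\}_{i\in I}$ be the perfect matching. Multiply every $z_j$ on the right by $\min_{u\in Q}\mu(u)$. The tight pairs do not change, and now $\mu(u)\ge1$ for all $u\in Q$. Let $\Gamma'=\Gamma\times\mathbb{Z}$, ordered lexicographically. Set $\delta'_j(v)=(z_j,0)$ and $\delta'_j(u_j)=(\delta_j(u_j),1)$, and set $\delta'_j(u)=(\delta_j(u),0)$ for $u\in X\setminus u_j$. Strict inequalities in $\Gamma$ are preserved, which gives (a). The second component breaks every tie at $u_i$ in favor of $i$, which gives (b).
\end{proof}

\subsection{Joining two orders}

We need the standard lexicographic order on a wreath product.

\begin{lemma}
\label{lemma:wreath}
Every ordered group $\Gamma$ is an ordered subgroup of an ordered group $\Gamma^\ast$ that has an element $\tau$ with the following properties, for all $g,h\in\Gamma$:
\begin{itemize}
\item[(i)] $g\tau^{-1}<1<\tau g$;
\item[(ii)] if $h>1$ then $\tau g\tau^{-1}<h$.
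\end{itemize}
\end{lemma}
\begin{proof}
Consider the functions $f:\mathbb{Z}\to\Gamma$ with $f(p)=1$ for all but finitely many $p$. Multiply them pointwise, and compare two of them at the smallest integer where they differ. This gives an ordered group, and the shift $(\sigma f)(p)=f(p-1)$ is an automorphism that preserves the order. Let $\Gamma^\ast$ consist of the expressions $f\tau^m$ with $m\in\mathbb{Z}$, where
\[
(f\tau^m)(f'\tau^{m'})=\big(f\cdot\sigma^m f'\big)\tau^{m+m'} .
\]
Compare expressions first by $m$ and then by $f$. The formula shows that this order is invariant under multiplication on either side. Identify $\Gamma$ with the functions that equal $1$ outside $p=0$. Then (i) holds because the exponent of $\tau$ is compared first. For (ii), note that $\tau g\tau^{-1}=\sigma g$ equals $1$ at every $p\le0$.
\end{proof}

The following lemma is the main step of our construction.

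\begin{lemma}
\label{lemma:join}
Let $X,Y\subseteq V\setminus s$ be disjoint, and let $I$ and $J$ be disjoint sets of coordinates. Suppose that $X$ has an $I$-order and $Y$ has a $J$-order. Suppose also that every vertex of $X\cap U$ has at least $|J|$ predecessors in $Y$, and every vertex of $Y\cap U$ has at least $|I|$ predecessors in $X$. Then $X\cup Y$ has an $(I\cup J)$-order.
\end{lemma}
\begin{proof}
Insert the vertices of $Y\cap U$ one at a time into the $I$-order of $X$, by applying Lemma~\ref{lemma:insert} with $Q$ a set of $|I|$ predecessors in $X$. Place the anchors of $Y$ arbitrarily. We obtain a map $\alpha$ on $X\cup Y$, with coordinates in $I$, such that every $v\in(X\cup Y)\cap U$ has, for each $i\in I$, a predecessor $u\in X$ with $\alpha(u)\succ_i\alpha(v)$. In the same way we obtain a map $\beta$ on $X\cup Y$, with coordinates in $J$, such that every such $v$ has, for each $j\in J$, a predecessor $u\in Y$ with $\beta(u)\succ_j\beta(v)$. Both groups embed into their lexicographic product, so we may assume that $\alpha$ and $\beta$ use the same group $\Gamma$.

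Let $\Gamma^\ast$ and $\tau$ be as in Lemma~\ref{lemma:wreath}, and define
\[
\delta(v)=\begin{cases}
\big(\alpha(v),\ \beta(v)\tau^{-1}\big) & \mbox{if } v\in X,\\
\big(\alpha(v)\tau^{-1},\ \beta(v)\big) & \mbox{if } v\in Y,
\end{cases}
\]
where $\tau^{-1}$ multiplies each coordinate on the right. We show that $\delta$ is an $(I\cup J)$-order. By symmetry, it suffices to consider a vertex $v\in X\cap U$.

Let $i\in I$, and let $u\in X$ be a predecessor of $v$ with $\alpha(u)\succ_i\alpha(v)$. Then
\[
\delta_\ell(v)^{-1}\delta_\ell(u)=\begin{cases}
\alpha_\ell(v)^{-1}\alpha_\ell(u) & \mbox{if } \ell\in I,\\
\tau\,\beta_\ell(v)^{-1}\beta_\ell(u)\,\tau^{-1} & \mbox{if } \ell\in J.
\end{cases}
\]
The term for $\ell=i$ lies in $\Gamma$, and it exceeds $1$ and the other terms with $\ell\in I$. By Lemma~\ref{lemma:wreath}(ii) it also exceeds the terms with $\ell\in J$. Hence $\delta(u)\succ_i\delta(v)$.

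Now let $j\in J$, and let $u\in Y$ be a predecessor of $v$ with $\beta(u)\succ_j\beta(v)$. Then
\[
\delta_\ell(v)^{-1}\delta_\ell(u)=\begin{cases}
\alpha_\ell(v)^{-1}\alpha_\ell(u)\,\tau^{-1} & \mbox{if } \ell\in I,\\
\tau\,\beta_\ell(v)^{-1}\beta_\ell(u) & \mbox{if } \ell\in J.
\end{cases}
\]
By Lemma~\ref{lemma:wreath}(i), the terms with $\ell\in I$ are less than $1$ and those with $\ell\in J$ are greater than $1$. Among the latter, the term for $\ell=j$ is the unique largest. Hence $\delta(u)\succ_j\delta(v)$.
\end{proof}

\section{Many divergent spanning trees}
\label{sec:lower}

In this section we build a low-high order of large dimension. We start from one-dimensional orders of small rooted sets, and join them along a complete binary tree.

\subsection{Skeletons}

Let $t=2^h$. For $0\le j\le h$, partition $\{1,\dots,t\}$ into intervals of length $2^j$, the \emph{blocks} of level $j$. Each block of positive level is the union of two blocks of the level below, which we call \emph{siblings}. Given sets $C_1,\dots,C_t$, we write $C_I=\bigcup_{i\in I}C_i$. Disjoint sets $C_1,\dots,C_t\subseteq V\setminus s$ form a \emph{$t$-skeleton} if:
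\begin{itemize}
\item[(S1)] each $C_i$ is rooted;
\item[(S2)] for any sibling blocks $I$ and $J$, every vertex of $C_I\cap U$ has at least $|J|$ predecessors in $C_J$;
\item[(S3)] every vertex of $U$ has at least $t$ predecessors in $C_1\cup\dots\cup C_t$.
\end{itemize}
Note that a vertex need not have a predecessor in every $C_i$.

\begin{lemma}
\label{lemma:skeleton}
A flow graph with a $t$-skeleton has a $t$-dimensional low-high order.
\end{lemma}
\begin{proof}
For $v\in C_i$, let $\delta(v)\in\mathbb{Z}$ be minus the distance from $s$ to $v$ in the subgraph induced by $C_i\cup\{s\}$. By (S1), this is an $\{i\}$-order of $C_i$. By (S2), Lemma~\ref{lemma:join} and induction on the level, $C_I$ has an $I$-order for every block $I$, and in particular for $I=\{1,\dots,t\}$. By (S3) and Lemma~\ref{lemma:insert}, we can insert the remaining vertices of $U$ one at a time. The remaining anchors are placed arbitrarily.
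\end{proof}

For the next two lemmas, let $G$ be a $k$-connected flow graph with $U\ne\emptyset$, and let $\rho=n/k>1$. For a constant $L$, define
\[
q=\lceil L\rho\ln(2\rho)\rceil\qquad\mbox{and}\qquad\varepsilon_j=\exp\Big(-\frac{2^{j/2}q}{700\rho}\Big)\quad\mbox{for } j\ge0 .
\]
We have $\varepsilon_j\le(2\rho)^{-2^{j/2}L/700}$ and $q\le(L+1)(2\rho)^2$. So we can fix $L$ large enough that, for every $\rho\ge1$,
\begin{equation}
\label{eq:constants}
\sum_{j\ge0}2^j\varepsilon_j\le\frac1{100\rho q},\qquad 4\rho\le q,\qquad \rho\log_2q\le q .
\end{equation}
Assume that $k\ge10q$, and let $t=2^h$ be the largest power of two with $t\le k/(10q)$. Then $t>k/(20q)$, and hence $n<20\rho qt$.

\subsection{Sampling}

Our first step finds small sets that satisfy (S2) and (S3), and such that almost any vertex could be added to any one of them without violating (S2).

\begin{lemma}
\label{lemma:sample}
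There are disjoint sets $D_1,\dots,D_t\subseteq V\setminus s$ of size $q$, and sets $B_1,\dots,B_t\subseteq U$, such that every vertex of $U$ has at least $t$ predecessors in $D_1\cup\dots\cup D_t$, and for each $i$:
\begin{itemize}
\item[(a)] $|B_i|\le k/25$ and $B_i\cap D_i=\emptyset$;
\item[(b)] if a block $J$ contains $i$, or is the sibling of a block that contains $i$, then every vertex of $U\setminus B_i$ has at least $|J|$ predecessors in $D_J$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\theta_j=(2-2^{-j/4})/(4\rho)$. Then
\[
\frac1{4\rho}\le\theta_j<\frac1{2\rho}\qquad\mbox{and}\qquad\theta_{j+1}-\theta_j\ge\frac{2^{-j/4}}{26\rho}.
\]
We say that a set $Z$ of size $2^jq$ \emph{covers} a vertex $v\in U$ if $v$ has at least $\theta_j|Z|$ predecessors in $Z$. Since $q\ge4\rho$, such a vertex has at least $2^j$ predecessors in $Z$. We construct the sets $D_I$, of size $|I|q$, from the top level down. We maintain the invariant that $D_I$ covers every vertex of $D_I\cap U$.

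For the top block, take a uniformly random subset of $V\setminus s$ of size $tq$. The expected number of predecessors of $v\in U$ in this set is at least $tq/\rho$. By~\eqref{eq:chernoff}, $v$ is not covered with probability at most $\exp(-tq/(8\rho))\le\varepsilon_h$. By~\eqref{eq:constants}, $n\varepsilon_h<20\rho q2^h\varepsilon_h<1$. So we can choose a set that covers all of $U$. This gives the invariant and the first assertion of the lemma.

Now suppose that $Z=D_I$ has been chosen for a block $I$ of level $j+1$. Split $Z$ uniformly at random into two halves of size $N=2^jq$. Call a vertex \emph{lost} at $I$ if it is covered by $Z$ but not by both halves. If $Z$ covers $v$, then the number of predecessors of $v$ in a given half is hypergeometric, with mean $\mu\ge\theta_{j+1}N$. The function $(\mu-\theta_jN)^2/(2\mu)$ increases with $\mu$ in this range. So, by~\eqref{eq:chernoff}, that half fails to cover $v$ with probability at most
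\[
\exp\Big(-\frac{(\theta_{j+1}-\theta_j)^2N}{2\theta_{j+1}}\Big)\le\exp\Big(-\frac{2^{j/2}q}{676\rho}\Big)\le\varepsilon_j .
\]
Thus each vertex is lost with probability at most $2\varepsilon_j$. The probability that some vertex of $Z$ is lost is at most $4q2^j\varepsilon_j\le1/25$. By Markov's inequality, more than $4n\varepsilon_j$ vertices are lost with probability at most $1/2$. We fix a split for which neither event occurs, and assign its halves to the two sub-blocks of $I$. No vertex of $Z$ is lost, so the invariant is preserved.

Let $B_i$ be the set of vertices lost at the blocks that contain $i$. By~\eqref{eq:constants}, $|B_i|\le4n\sum_j\varepsilon_j\le k/25$. For each of these blocks $I$ we have $D_i\subseteq D_I$, and no vertex of $D_I$ is lost at $I$. This proves (a). A vertex of $U\setminus B_i$ is covered by the top set. By induction from the top, it is covered by both halves of $D_I$ for every block $I\ni i$ of positive level. This proves (b).
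\end{proof}

\subsection{Connecting a set to the start vertex}

Next we extend each $D_i$ to a rooted set of size $O(q)$. A separate path from $s$ to each vertex of $D_i$ would use too many vertices. Algorithm \textsf{Connect} instead merges components in rounds, as in Bor\r{u}vka's spanning tree algorithm. Rounds of this kind are used for undirected connected dominating sets in~\cite{CGGHK}.

The algorithm is given a set $F$ of forbidden vertices and works in $W=V\setminus(F\cup\{s\})$. It maintains a set $C$ and, for each $v\in W\cap U$, a predecessor $p(v)\in C$ of $v$. The edges $(p(v),v)$ form the \emph{parent graph} on $W$. Each weakly connected component of the parent graph is either a tree rooted at an anchor, or contains one cycle and no anchor. In the second case we call it \emph{cyclic}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A set $F\subseteq V\setminus s$ with $|F|\le k/2$, and a set $D\subseteq W$ of size $q$ that contains a predecessor of every vertex of $W\cap U$.}
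\KwOut{A rooted set $C$ with $D\subseteq C\subseteq W$.}
Set $C\leftarrow D$, and let $p(v)$ be a predecessor of $v$ in $D$, for each $v\in W\cap U$.\;
\While{the parent graph has a cyclic component}{
Let $K_1,\dots,K_b$ be the cyclic components, and choose a vertex $v_a$ on the cycle of each $K_a$.\;
\For{$a=1,\dots,b$}{
Find a path $\pi_a$ from a vertex $y_a\in W\setminus K_a$ to $v_a$ that has at most $2|K_a|/k$ internal vertices, all in $K_a$.\;
\lForEach{edge $(u,w)$ of $\pi_a$}{set $p(w)\leftarrow u$ and add $u$ to $C$}
}
}
\KwRet $C$
\caption{\textsf{Connect}$(F,D)$}
\end{algorithm}

\begin{lemma}
\label{lemma:connect}
Algorithm \textsf{Connect} is correct, and it returns a set of size at most $4q$.
\end{lemma}
\begin{proof}
We first show that $\pi_a$ exists. Since $v_a\in U$, there are $k$ internally disjoint paths from $s$ to $v_a$, and at least $k/2$ of them avoid $F$. On each of these, take the part from the last vertex outside $K_a$ to $v_a$. That last vertex is not $s$, because $K_a$ contains no anchor. The interiors of these parts are disjoint subsets of $K_a$, so one of them has at most $2|K_a|/k$ vertices.

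Consider one iteration of the while loop. Path $\pi_a$ changes parents only in $K_a$, so the components rooted at anchors keep their parents. If we follow the new parents from any vertex of $K_a$, then we meet $\pi_a$, at the latest in $v_a$, and continue to $y_a$. Hence a cycle of the new parent graph that meets $K_a$ contains $y_a\notin K_a$. It follows that each new cycle meets at least two of $K_1,\dots,K_b$, and that each $K_a$ meets at most one new cycle. So the number of cyclic components drops to at most $b/2$.

Initially all cycles lie in $D$, so there are at most $q/2$ of them. Therefore there are at most $\log_2q$ iterations, and the values of $b$ sum to at most $q$. An iteration adds at most $\sum_a(2|K_a|/k+1)\le2\rho+b$ vertices to $C$. By~\eqref{eq:constants}, the final size of $C$ is at most $2q+2\rho\log_2q\le4q$. At termination, the parents lead from every vertex of $C$ to an anchor, and all parents lie in $C$. So $C$ is rooted.
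\end{proof}

\begin{theorem}
\label{theorem:lower}
There is a constant $c>0$ such that every $k$-connected flow graph with $n\ge k\ge1$ vertices has a $t$-dimensional low-high order, and hence $t$ divergent spanning trees, for some
\[
t\ \ge\ \frac{c\,k^2}{n\ln(2n/k)} .
\]
\end{theorem}
\begin{proof}
If $U=\emptyset$, then orders of every dimension exist. Otherwise, it suffices to obtain $t\ge k/(20q)$. If $k<10q$, then $t=1$ is enough, and the single set $V\setminus s$ is a $1$-skeleton. So assume that $k\ge10q$, let $t$ be as above, and take the sets $D_i$ and $B_i$ of Lemma~\ref{lemma:sample}.

For $i=1,\dots,t$ in turn, let
\[
F_i=B_i\cup\bigcup_{j<i}C_j\cup\bigcup_{j>i}D_j\qquad\mbox{and}\qquad C_i=\mathsf{Connect}(F_i,D_i).
\]
We check that each call is valid. By Lemma~\ref{lemma:connect}, $|F_i|\le k/25+4qt\le k/2$. The set $D_i$ avoids $B_i$ by Lemma~\ref{lemma:sample}(a), and it avoids each earlier $C_j$ because $D_i\subseteq F_j$. So $D_i\cap F_i=\emptyset$. Every vertex of $U\setminus F_i$ has a predecessor in $D_i$, by Lemma~\ref{lemma:sample}(b) with $J=\{i\}$.

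The sets $C_i$ are disjoint and rooted. They satisfy (S3) because $C_i\supseteq D_i$. Since also $C_i\cap B_i=\emptyset$, Lemma~\ref{lemma:sample}(b) gives (S2). The theorem follows from Lemmata~\ref{lemma:skeleton} and~\ref{lemma:trees}.
\end{proof}

\section{Applications of multidimensional low-high orders}
\label{sec:applications}

Let $T_1,\dots,T_t$ be the trees that Lemma~\ref{lemma:trees} obtains from a $t$-dimensional low-high order $\delta$. We note two properties, which for $t=2$ are the basis of the path queries in~\cite{GKKL}.

\subsection{Strong divergence}

For any $t$ distinct targets in $V\setminus s$, the trees contain paths to these targets that pairwise meet only in $s$. To see this, apply Lemma~\ref{lemma:insert} with $Q$ the set of targets and $v$ a dummy element, and let $u_1,\dots,u_t$ be the resulting enumeration. Every vertex $w\ne s$ of $T_i[s,u_i]$ satisfies $\delta'(w)\succ_i\delta'(v)$. So the paths $T_i[s,u_i]$ are as required.

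\subsection{Paths that avoid many failures}

Let $v$ be a vertex, and let $F\subseteq V\setminus\{s,v\}$ be a set of $f$ failed vertices, where $1\le f<t$. Each failed vertex lies on at most one of the paths $T_i[s,v]$, so one of the first $f+1$ paths avoids $F$. If we store preorder and postorder numbers for each tree, in $O(tn)$ total space, then we can identify this path by $O(f^2)$ constant-time ancestor tests. We can then output it in time proportional to its length. By Theorem~\ref{theorem:lower}, this handles $\Omega(k)$ failures in any flow graph of connectivity $k=\Omega(n)$.

\section{Upper bound and hardness}
\label{sec:upper}

Both of our negative results come from one construction, in which divergent spanning trees encode colorings of circular arcs.

\subsection{The flow graph of a family of arcs}

Let $r\ge3$. An \emph{arc} is a nonempty proper subset of $\mathbb{Z}_r$ that consists of cyclically consecutive points. Let $\mathcal{A}$ be a family of $k$ arcs, with repetitions allowed, such that every point lies in exactly $w\ge1$ arcs. The flow graph $G(\mathcal{A})$ has an anchor $a_J$ for each $J\in\mathcal{A}$, whose only predecessor is $s$. For each $p\in\mathbb{Z}_r$ it has a \emph{layer} $P_p=\{v_{p,1},\dots,v_{p,w}\}$. The predecessors of $v_{p,\ell}$ are:
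\begin{itemize}
\item the $k-w$ anchors $a_J$ with $p\notin J$;
\item the other $w-1$ vertices of $P_p$;
\item the vertex $v_{p-1,\ell}$.
\end{itemize}
We call $(v_{p-1,\ell},v_{p,\ell})$ a \emph{lane edge}. For fixed $\ell$, these edges form a cycle of length $r$, which we call \emph{lane $\ell$}. In a family of divergent spanning trees, a lane edge belongs to at most one tree, since otherwise two paths to its head would share its tail.

\begin{lemma}
\label{lemma:connected}
The flow graph $G(\mathcal{A})$ is $k$-connected.
\end{lemma}
\begin{proof}
Let $v\in P_p$. For each arc $J$ with $p\notin J$, take the path $s,a_J,v$. Assign distinct lanes to the $w$ arcs that contain $p$. If such an arc $J$ has first point $b$ and is assigned lane $\ell$, then $b-1\notin J$. We take the path $s,a_J,v_{b-1,\ell},v_{b,\ell},\dots,v_{p,\ell}$, followed by the edge $(v_{p,\ell},v)$ if $v_{p,\ell}\ne v$. These $k$ paths are internally disjoint.
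\end{proof}

\subsection{A constant-factor gap}

\begin{theorem}
\label{theorem:upper}
For every positive multiple $k$ of $4$, there is a $k$-connected flow graph with $4k+1$ vertices in which every family of divergent spanning trees has at most $15k/16$ members.
\end{theorem}
\begin{proof}
Let $k=4m$ and $r=4$. Let $\mathcal{A}$ contain $m$ copies of the arc $\mathbb{Z}_4\setminus p$, for each $p\in\mathbb{Z}_4$. Then $w=3m$, and $G(\mathcal{A})$ is $k$-connected and has $16m+1$ vertices. Its anchors form four groups $A_0,\dots,A_3$ of size $m$, and the successors of each anchor in $A_p$ are exactly the vertices of $P_p$.

Let $T_1,\dots,T_t$ be divergent spanning trees. Call a vertex \emph{straight} if the lane edge entering it and the lane edge leaving it belong to the same tree. If a lane had three straight vertices, then all four of its edges would belong to one tree, which is impossible. So there are at most $6m$ straight vertices.

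Now we bound from below the number of straight vertices in a layer $P_p$. Fix $v\in P_{p+1}$. Each path $T_i[s,v]$ contains exactly one anchor, and these anchors are distinct. Let $\Pi$ be the set of those paths whose anchor is not in $A_{p+1}$, so $|\Pi|\ge t-m$. A path $\pi\in\Pi$ must enter $P_{p+1}$ by a lane edge. Choose one such edge, and let $u_\pi\in P_p$ be its tail. The paths of $\Pi$ meet $P_p$ in disjoint nonempty sets. Hence at most $3m-|\Pi|\le4m-t$ of them contain two or more vertices of $P_p$. Also, at most $m$ of them have their anchor in $A_p$.

For every other $\pi\in\Pi$, the vertex before $u_\pi$ on $\pi$ is neither an anchor nor a vertex of $P_p$. So $\pi$ enters $u_\pi$ by a lane edge, and $u_\pi$ is straight. Thus $P_p$ contains at least
\[
(t-m)-(4m-t)-m=2t-6m
\]
straight vertices. Summing over the four layers gives $4(2t-6m)\le6m$, that is, $t\le15m/4=15k/16$.
\end{proof}

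\subsection{NP-completeness}

A \emph{$w$-coloring} of a family of arcs assigns one of $w$ colors to each arc, so that intersecting arcs receive different colors.

\begin{lemma}
\label{lemma:coloring}
The flow graph $G(\mathcal{A})$ has $k$ divergent spanning trees if and only if $\mathcal{A}$ has a $w$-coloring.
\end{lemma}
\begin{proof}
Given a $w$-coloring, we define a tree $T_J$ for each arc $J$. Let $\ell$ be the color of $J$. Every anchor is a child of $s$. If $p\notin J$, then every vertex of $P_p$ is a child of $a_J$. If $p\in J$, then $v_{p,\ell}$ is a child of $v_{p-1,\ell}$, and the other vertices of $P_p$ are children of $v_{p,\ell}$. The arcs that contain $p$ have distinct colors, so the tree paths to a vertex of $P_p$ are paths as in the proof of Lemma~\ref{lemma:connected}. Hence the trees are divergent.

Conversely, suppose that there are $k$ divergent spanning trees. Fix $v\in P_p$. Since $v$ has exactly $k$ predecessors, each of them is the parent of $v$ in exactly one tree. Consider the tree in which the parent of $v$ is $u\in P_p\setminus v$. The parent of $u$ in this tree is neither $v$ nor a predecessor of $v$, so $u$ is entered by its lane edge. Therefore the $k$ tree paths to $v$ consist of the $k-w$ paths $s,a_J,v$ with $p\notin J$, and of $w$ paths $\pi_1,\dots,\pi_w$, where $\pi_\ell$ contains the lane edge entering $v_{p,\ell}$.

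In particular, that edge belongs to exactly one tree $T$. Let $J(p,\ell)$ be the arc whose anchor lies on $T[s,v_{p,\ell}]$. This is also the anchor of $\pi_\ell$. Hence $\ell\mapsto J(p,\ell)$ is a bijection between the lanes and the arcs that contain $p$.

We claim that if $J=J(p,\ell)$ contains $p-1$, then $J(p-1,\ell)=J$. The vertex before $v_{p-1,\ell}$ on $\pi_\ell$ is not in $P_{p-1}$, because the other vertices of $P_{p-1}$ lie on the other paths $\pi_{\ell'}$. It is not an anchor either, because $a_J$ is not a predecessor of $v_{p-1,\ell}$. So $\pi_\ell$ contains the lane edge entering $v_{p-1,\ell}$, and the claim follows. Thus each arc corresponds to the same lane at all of its points, and these lanes form a $w$-coloring.
\end{proof}

\begin{theorem}
\label{theorem:hard}
It is NP-complete to decide, given an integer $k$ and a $k$-connected flow graph $G$, whether $G$ has $k$ divergent spanning trees.
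\end{theorem}
\begin{proof}
If $U=\emptyset$ the answer is yes. Otherwise $k<n$, and the trees form a certificate, so the problem is in NP. Garey, Johnson, Miller and Papadimitriou~\cite{GJMP} proved that it is NP-complete to decide, given a family of circular arcs and an integer $w$, whether the family has a $w$-coloring. We may assume that the arcs are intervals of $\mathbb{Z}_r$, with $r\ge3$ linear in their number. An arc that covers the whole circle can be deleted if we decrease $w$ by one. The instance is trivial if $w$ is at least the number of arcs, or if some point lies in more than $w$ arcs. Otherwise, we add one-point arcs until every point lies in exactly $w$ arcs. This does not affect $w$-colorability. The theorem now follows from Lemmata~\ref{lemma:connected} and~\ref{lemma:coloring}.
\end{proof}

\subsection{Strongly $k$-connected digraphs}
\label{sec:strong}

Let $G^+(\mathcal{A})$ be obtained from $G(\mathcal{A})$ by adding every missing edge whose head is $s$ or an anchor. Delete fewer than $k$ vertices, and let $u$ and $v$ be two remaining vertices. If $v$ is $s$ or an anchor, then $(u,v)$ is an edge. Otherwise, by Lemma~\ref{lemma:connected}, some anchor still reaches $v$, and $u$ reaches this anchor directly. So $G^+(\mathcal{A})$ is strongly $k$-connected.

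Given divergent spanning trees of $G^+(\mathcal{A})$, make every anchor a child of $s$ in every tree. This only removes vertices from tree paths, and it yields divergent spanning trees of $G(\mathcal{A})$. Hence Theorems~\ref{theorem:upper} and~\ref{theorem:hard} hold for strongly $k$-connected digraphs. They also hold if the trees may not share edges leaving $s$: in the tree $T_J$ of Lemma~\ref{lemma:coloring}, we make every anchor other than $a_J$ a child of $a_J$.

\end{document}
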